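\documentclass[12pt,journal,final,onecolumn]{IEEEtran}

\usepackage[cmex10]{amsmath}
\usepackage{amssymb,amsthm,bm,cite}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\defeq}{\triangleq}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{The Optimal Constant Gap of Compute-and-Forward}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
    We study a Gaussian network with $K$ transmitters and $K$ relays in
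    which the relays must decode a noiseless, invertible function of the
    messages. Niesen and Whiting proved that the capacity of this
    problem has $K$ degrees of freedom for almost every channel matrix.
    Their bound on its gap to the multiple-input multiple-output (MIMO)
    capacity grows with the power $P$. In this paper, we show that the
    gap is bounded by a constant for every channel matrix, and we find
    the best constant. For every invertible matrix $\bm{H}$ and every
    $P$, the rate
    $\frac{K}{2}\log(P)+\log\abs{\det(\bm{H})}-\frac{K^2}{2}\log(K)$ is
    achievable. Conversely, this rate is asymptotically optimal, over
    all codes and all functions, when the channel gains have widely
    separated magnitudes. The worst-case gap to the MIMO bound at high
    signal-to-noise ratio is hence exactly $\frac{K^2}{2}\log(K)$ bits.
    The worst-case gap over all signal-to-noise ratios exceeds this
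    value by less than a third of a bit.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A wireless relay observes a superposition of several signals in noise.
If it decodes an individual message, the other signals act as
interference. If it forwards a quantized version of its observation, as
in \cite{avestimehr11}, the noise travels on with the signal.
\emph{Compute-and-forward} \cite{nazer11} asks each relay to decode some
deterministic function of all the messages, in such a way that the
functions of the different relays together determine the messages. The
largest sum rate at which this can be done is the \emph{computation
capacity}. It is at most the capacity of the multiple-input
multiple-output (MIMO) channel obtained by letting the relays cooperate.
The gap between the two is the price of removing the noise separately at
each relay.

The lattice scheme of Nazer and Gastpar \cite{nazer11} approximates the
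channel gains by integers, and the approximation error is costly at high
signal-to-noise ratio (SNR). For $K$ transmitters and $K$ relays, Niesen
and Whiting \cite{niesen12} showed that this scheme has fewer than two
degrees of freedom for almost every channel matrix. Results of
Ordentlich, Erez, and Nazer \cite{ordentlich14} reduce this number to
one. Niesen and Whiting also constructed a scheme, based on real
interference alignment \cite{motahari14}, that attains all $K$ degrees
of freedom. Their result excludes a null set of matrices and leaves a
gap of order $\log^{K^2/(1+K^2)}(P)$ at power $P$. They raised the
problem of finding tighter approximations.

Constant gaps are known in related settings. Under time-varying Rayleigh
fading, Niesen, Nazer, and Whiting \cite{niesen13} approximated the
computation capacity to within $7K^3+5K\log(K)$ bits by matching channel
realizations across time. For constant gains, there are constant-gap
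results for a single receiver that decodes all the equations
\cite{ordentlich14,ordentlich15}. There are also such results for the X
channel \cite{niesen13x} and the symmetric interference channel
\cite{ordentlich14}, valid outside an outage set of gains. To our
knowledge, \cite{niesen12} has remained the best general approximation
for constant gains and separate relays.

In this paper, we show that the computation capacity is within a
constant of the MIMO bound for \emph{every} channel matrix and every
SNR. There is no exceptional set and no outage set. Our scheme makes no
attempt to approximate or align the channel gains. Each relay has its
own lattice, and each transmitter uses only those inputs that arrive
close to a fixed coset of the lattice at all $K$ relays simultaneously.
This restriction costs a number of bits that does not depend on the SNR.
With suitable parameters, the total cost at high SNR is
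$\frac{K^2}{2}\log(K)$ bits.

It is natural to ask whether a different scheme, perhaps computing
nonlinear functions, could do with less. We prove that in general none
can. If the gains from each transmitter have widely separated
magnitudes, then every code loses $\frac{K^2}{2}\log(K)$ bits, up to a
term that vanishes with the separation. The worst-case gap at high SNR
is thus determined exactly. This converse rests on the requirement that
the decoded functions be deterministic, and so differs from improvements
of the cut-set bound for general relaying such as \cite{wu18}.

The paper proceeds as follows. Section~\ref{sec:defs} defines the
problem, and Section~\ref{sec:main} presents the results.
Section~\ref{sec:prelim} collects two tools. Achievability is proved in
Section~\ref{sec:ach} and the converse in Section~\ref{sec:conv}.
Section~\ref{sec:conclusion} concludes.

\section{Problem Statement and Notation}
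\label{sec:defs}

\subsection{Notational Conventions}

We write $[K]\defeq\{1,\ldots,K\}$. Vectors and matrices are set in
bold, and a block of $T$ channel uses is a row vector. The norm
$\norm{\cdot}$ is the Euclidean norm of all the entries. The matrix
$\bm{H}_{\mc{S}}$ consists of the columns of $\bm{H}$ indexed by
$\mc{S}$, and $\bm{\Phi}[\mc{A}]$ is the principal submatrix of
$\bm{\Phi}$ indexed by $\mc{A}$. Empty products and determinants equal
one. Entropy, differential entropy, and mutual information are denoted
by $\sH$, $\sh$, and $\sI$, and $\sH_2$ is the binary entropy function.
\emph{White noise of variance $\kappa$} has independent
$\mc{N}(0,\kappa)$ entries. Logarithms have base $2$.

\subsection{Problem Statement}

We use the model of \cite{niesen12}. There are $K\geq 2$ transmitters
and $K$ relays. Over $T$ channel uses, relay $m\in[K]$ observes
\begin{equation*}
    \bm{y}_m \defeq \sum_{k=1}^K h_{m,k}\bm{x}_k+\bm{z}_m \in\R^T,
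\end{equation*}
where the $\bm{z}_m$ are independent white noises of variance one. The
\emph{channel matrix} $\bm{H}=(h_{m,k})\in\R^{K\times K}$ is fixed and
known to all nodes. Its columns are denoted by
$\bm{g}_1,\ldots,\bm{g}_K$.

The \emph{messages} $w_1,\ldots,w_K$ are independent, and $w_k$ is
uniform on a set of size $W_k$. A \emph{code} consists of
\begin{itemize}
    \item encoders mapping $w_k$ to an input $\bm{x}_k$ with
        $\norm{\bm{x}_k}^2\leq TP$;
    \item deterministic functions $u_m=a_m(w_1,\ldots,w_K)$ such that
        the map $(w_k)_k\mapsto(u_m)_m$ is injective;
    \item decoders mapping $\bm{y}_m$ to an estimate $\hat{u}_m$.
\end{itemize}
Its \emph{rate} is $\frac{1}{T}\sum_k\log(W_k)$, and its
\emph{probability of error} is the probability that $\hat{u}_m\neq u_m$
for some $m$. A rate $R$ is \emph{achievable} if there are codes of rate
at least $R$ with arbitrarily small probability of error. The
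\emph{computation capacity} $C(\bm{H},P)$ is the supremum of the
achievable rates. The functions $a_m$ are part of the code and need not
be linear.

\section{Main Results}
\label{sec:main}

The messages can be recovered from $(\bm{y}_1,\ldots,\bm{y}_K)$, and the
inputs are independent. The usual multiple-access converse therefore
shows that a code of rate $R$ and probability of error $\eta$ satisfies
\begin{equation}
    \label{eq:upper}
    (1-\eta)R \leq \bar{C}(\bm{H},P)+\sH_2(\eta),
    \qquad
    \bar{C}(\bm{H},P)
    \defeq \tfrac{1}{2}\log\det\bigl(\bm{I}+P\bm{H}\bm{H}^\T\bigr).
\end{equation}
In particular $C\leq\bar{C}$. We call $\bar{C}$ the \emph{MIMO bound}.
It is at most the bound used in \cite{niesen12}, which also lets the
transmitters cooperate. In the other direction, it is shown in
\cite{niesen12} that for almost every $\bm{H}$ there is a constant
$c(K,\bm{H})$ such that
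\begin{equation}
    \label{eq:nw}
    C(\bm{H},P)
    \geq \frac{K}{2}\log(P)-c(K,\bm{H})\log^{\frac{K^2}{1+K^2}}(P)
\end{equation}
for $P\geq 2$. Our first theorem replaces the last term by an explicit
constant and removes the exceptional set.

\begin{theorem}
    \label{thm:ach}
    For every $K\geq 2$, every $\bm{H}\in\R^{K\times K}$, and every
    $P>0$,
    \begin{equation}
        \label{eq:gap}
        \bar{C}(\bm{H},P)-\frac{K}{2}\log\bigl(1+K^K\bigr)
        \leq C(\bm{H},P) \leq \bar{C}(\bm{H},P).
    \end{equation}
    If $\bm{H}$ is invertible, then also
    \begin{equation}
        \label{eq:rstar}
        C(\bm{H},P) \geq R^\star(\bm{H},P)
        \defeq \frac{K}{2}\log(P)+\log\abs{\det(\bm{H})}
        -\frac{K^2}{2}\log(K).
    \end{equation}
    In particular, for every $\bm{H}$,
    \begin{equation*}
        \lim_{P\to\infty}\frac{C(\bm{H},P)}{\frac{1}{2}\log(P)}
        = \rank(\bm{H}).
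    \end{equation*}
\end{theorem}

The reason why the arithmetic nature of the gains does not matter is
already visible in one dimension.

\begin{example}
    \label{eg:bohr}
    Cut the circle $\R/d\Z$ into $4K$ equal arcs. Transmitter $k$ starts
    from any finite constellation and labels each point $x$ by the $K$
    arcs that contain $h_{1,k}x,\ldots,h_{K,k}x$. It keeps only the
    points with the most frequent label, which make up a fraction at
    least $(4K)^{-K}$ of the constellation. The noiseless signal at each
    relay now lies within $d/8$ of a known translate of $d\Z$. For large
    $d$, the relay can remove the noise with high probability by
    rounding. The cost is at most $K\log(4K)$ bits per transmitter,
    whatever the gains and the power. This is the pigeonhole argument
    that bounds the size of a Bohr set \cite[Section~4.4]{tao06}.
\end{example}

We next show that the rate $R^\star$ cannot be improved in general. Call
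$\bm{H}$ \emph{$M$-separated} if its entries are nonzero and, in each
column $k$, the numbers $h_{1,k}^2,\ldots,h_{K,k}^2$ differ pairwise by
a factor of at least $M$, with $h_{k,k}^2$ the largest. For every $M>1$,
these matrices form a set with nonempty interior and hence positive
measure.

\begin{theorem}
    \label{thm:conv}
    For every $K\geq 2$ there is a constant $c=c(K)$ with the following
    property. If $M\geq(2K)^{K+1}$, if $\bm{H}$ is $M$-separated, and if
    $Ph_{m,k}^2\geq M$ for all $m,k$, then $\bm{H}$ is invertible and
    \begin{equation*}
        R^\star(\bm{H},P) \leq C(\bm{H},P)
        \leq R^\star(\bm{H},P)+cM^{-1/(2K+2)}.
    \end{equation*}
\end{theorem}

The two theorems together identify the worst-case gap. The short
derivation is given in Section~\ref{sec:cor}.

\begin{corollary}
    \label{thm:cor}
    For every $K\geq 2$,
    \begin{equation*}
        \sup_{\bm{H}}\,\limsup_{P\to\infty}\,
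        \bigl(\bar{C}(\bm{H},P)-C(\bm{H},P)\bigr)
        = \frac{K^2}{2}\log(K),
    \end{equation*}
    and
    \begin{equation*}
        0 \leq \sup_{\bm{H},P}\,
        \bigl(\bar{C}(\bm{H},P)-C(\bm{H},P)\bigr)-\frac{K^2}{2}\log(K)
        \leq \frac{K}{2}\log\bigl(1+K^{-K}\bigr).
    \end{equation*}
\end{corollary}

The last expression is less than $0.33$ for $K=2$, less than $0.08$ for
$K=3$, and less than $0.012$ for $K\geq 4$.

\begin{example}
    \label{eg:constant}
    The following informal count explains the constant. Let $\bm{H}$ be
    separated, and suppose that relay $m$ decodes a lattice point. Its
    strong signal $h_{m,m}\bm{x}_m$ lies on the lattice, and each of the
    other $K-1$ signals lies within mean squared distance $s$ of it. The
    lattice has to withstand a perturbation of variance $\rho=1+(K-1)s$.
    The coarser lattice costs transmitter $m$ a rate of
    $\frac{1}{2}\log(\rho)$, and staying close to it costs each of the
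    others $\frac{1}{2}\log(\rho/s)$. The total is smallest at $s=1$,
    where it equals $\frac{K}{2}\log(K)$. There are $K$ relays.
    Theorem~\ref{thm:conv} says that no code, with or without a lattice,
    avoids these losses.
\end{example}

\begin{remark}
    In our scheme the relays decode sums of lattice points, and the
    messages are recovered from these sums with vanishing probability of
    error. To obtain the exact injectivity required in
    Section~\ref{sec:defs}, we redefine the functions on a vanishing
    fraction of the message tuples. As in \cite{niesen12}, the
    transmitters need to know $\bm{H}$.
\end{remark}

\begin{remark}
    We do not know whether the term $\frac{K}{2}\log(1+K^{-K})$ in
    Corollary~\ref{thm:cor} can be removed. Also, the converse concerns
    separated matrices only. For other matrices the gap can be smaller,
    and we do not determine it.
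\end{remark}

\section{Preliminaries: Random Lattices and Entropy of Sums}
\label{sec:prelim}

For achievability we average over lattices, as in \cite{loeliger97},
using the mean value theorem of Siegel \cite{siegel45}.

\begin{lemma}[\cite{siegel45}]
    \label{thm:siegel}
    For every $T\geq 2$ and $V>0$ there is a random lattice
    $\Lambda\subset\R^T$ of covolume $V$ such that, for every bounded
    convex set $B$, the expected number of nonzero points of $\Lambda$
    in $B$ equals $\operatorname{vol}(B)/V$.
\end{lemma}

We also use that a ball of radius $\sqrt{n\kappa}$ in $\R^n$ has volume
at most $(2\pi e\kappa)^{n/2}$.

For the converse we need an entropy power inequality that tolerates a
little dependence. Inequalities of this kind appear in
\cite{johnson04,madiman25}. The version below is obtained by stopping
Lieb's proof \cite{lieb78} of the entropy power inequality before the
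limit is taken, using the duality in \cite{carlen09}.

\begin{lemma}
    \label{thm:epi}
    Let $\lambda,\delta\in(0,1)$, let $\bm{a},\bm{b}$ be random vectors
    in $\R^T$, and let $\tau$ be a random variable. If all the terms are
    finite, then
    \begin{equation*}
        \sh(\bm{a}+\bm{b}\mid\tau)
        \geq \lambda\sh(\bm{a}\mid\tau)+(1-\lambda)\sh(\bm{b}\mid\tau)
        +\frac{T}{2}\sH_2(\lambda)
        -\frac{1}{\delta}\sI(\bm{a};\bm{b}\mid\tau)-\delta T.
    \end{equation*}
\end{lemma}

\begin{IEEEproof}
    By averaging over $\tau$, it suffices to treat the unconditional
    case. The sharp Young inequality \cite{beckner75,brascamp76} states
    that, for probability densities $p_1,p_2,p_3$ on $\R^T$ and
    $c_1,c_2,c_3\in(0,1)$ with $c_1+c_2+c_3=2$,
    \begin{equation*}
        \iint p_1(\bm{a})^{c_1}p_2(\bm{b})^{c_2}p_3(\bm{a}+\bm{b})^{c_3}
        \,d\bm{a}\,d\bm{b}
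        \leq \prod_{i=1}^3
        \biggl(\frac{(1-c_i)^{1-c_i}}{c_i^{c_i}}\biggr)^{T/2}.
    \end{equation*}
    Let $p_1,p_2,p_3$ be the densities of $\bm{a}$, $\bm{b}$, and
    $\bm{a}+\bm{b}$. By Jensen's inequality, the logarithm of the
    left-hand side is at least
    $\sh(\bm{a},\bm{b})-c_1\sh(\bm{a})-c_2\sh(\bm{b})
    -c_3\sh(\bm{a}+\bm{b})$. Choose $c_1=1-\lambda\delta$,
    $c_2=1-(1-\lambda)\delta$, and $c_3=\delta$. With
    $\psi(x)\defeq(1-x)\log(1-x)$, we obtain
    \begin{multline*}
        \delta\bigl(\lambda\sh(\bm{a})+(1-\lambda)\sh(\bm{b})
        -\sh(\bm{a}+\bm{b})\bigr)-\sI(\bm{a};\bm{b}) \\
        \leq \frac{T}{2}\bigl(-\delta\sH_2(\lambda)+\psi(\delta)
        -\psi(\lambda\delta)-\psi((1-\lambda)\delta)\bigr).
    \end{multline*}
    Since $-x\leq\psi(x)/\log(e)\leq -x+x^2$, the three $\psi$ terms
    contribute at most $\delta^2\log(e)\leq 2\delta^2$. Dividing by
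    $\delta$ proves the lemma.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:ach}}
\label{sec:ach}

The upper bound is \eqref{eq:upper}. For the lower bounds, we show that
\begin{equation}
    \label{eq:subset}
    C(\bm{H},P)
    \geq \frac{1}{2}\log\det\bigl(P\bm{H}_{\mc{S}}^\T\bm{H}_{\mc{S}}\bigr)
    -\frac{K\abs{\mc{S}}}{2}\log(K)
\end{equation}
for every nonempty set $\mc{S}$ of linearly independent columns. The
case $\mc{S}=[K]$ is \eqref{eq:rstar}. Expanding the determinant in
principal minors and applying \eqref{eq:subset} to each nonzero term
gives
\begin{equation}
    \label{eq:minors}
    2^{2\bar{C}}
    = \sum_{\mc{S}\subset[K]}
    \det\bigl(P\bm{H}_{\mc{S}}^\T\bm{H}_{\mc{S}}\bigr)
    \leq 2^{2C}\sum_{\mc{S}\subset[K]}K^{K\abs{\mc{S}}}
    = 2^{2C}\bigl(1+K^K\bigr)^K,
\end{equation}
which is \eqref{eq:gap}. The statement on degrees of freedom follows
because $\bar{C}=\frac{1}{2}\rank(\bm{H})\log(P)+O(1)$.

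\subsection{Description of Communication Scheme}

Relay $m$ is assigned a lattice $\Lambda_m\subset\R^T$. A codeword of
transmitter $k$ is a $K\times T$ matrix $\bm{Q}$ whose $m$th row lies in
a fixed coset of $\Lambda_m$. The codewords are chosen close to matrices
of the form $\sqrt{\nu}\bm{g}_k\bm{x}$, for a scaling factor $\nu$, and
the transmitter sends the vector $\bm{x}$ that gives the best fit.
Relay $m$ thus observes, after scaling, the sum of the $m$th rows of all
the codewords plus a small perturbation. It decodes this sum. An
inverter with access to all $K$ sums then recovers the codewords one at
a time.

To find codewords, we draw a Gaussian matrix, fix its coset, and sample
from the conditional distribution on this coset. This way of shaping a
lattice code is due to Campello, Dadush, and Ling \cite{campello19},
building on \cite{ling14}. It is related to the use of multicoding for
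compute-and-forward in \cite{lim18}.

\subsection{Detailed Proof of Achievability}

Let $L\defeq\abs{\mc{S}}$. The transmitters outside $\mc{S}$ are silent.
Number those in $\mc{S}$ as $1,\ldots,L$, in an order to be chosen
later, and set
\begin{equation*}
    \bm{v}_k = (v_{m,k})_m \defeq \bm{g}_k/\norm{\bm{g}_k},
    \qquad
    \bm{\Pi}_k \defeq \bm{I}-\bm{v}_k\bm{v}_k^\T,
    \qquad
    \beta_m \defeq \sum_{k=1}^L v_{m,k}^2.
\end{equation*}
Let $\bm{o}_1,\ldots,\bm{o}_L$ be the Gram--Schmidt orthonormalization
of $\bm{v}_1,\ldots,\bm{v}_L$, and let
$b_k\defeq\bm{o}_k^\T\bm{v}_k\in(0,1]$. Then $b_1=1$ and
\begin{equation}
    \label{eq:gram}
    \det\bigl(\bm{H}_{\mc{S}}^\T\bm{H}_{\mc{S}}\bigr)
    = \prod_{k=1}^L\norm{\bm{g}_k}^2b_k^2.
\end{equation}
The parameters of the scheme are numbers $\nu>0$ and
$\rho_1,\ldots,\rho_K$ with
\begin{equation}
    \label{eq:rho}
    \rho_m\geq\nu+L-\beta_m.
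\end{equation}
Set $\theta_1\defeq 1$ and, for $k\geq 2$,
\begin{equation*}
    \bm{\Phi}_k \defeq \bm{\Pi}_k+\frac{\bm{o}_k\bm{o}_k^\T}{k-1},
    \qquad
    \theta_k \defeq \min_{\mc{A}\subset[K]}\,
    \det(\bm{\Phi}_k[\mc{A}])\prod_{m\in\mc{A}}\rho_m.
\end{equation*}
The matrix $\bm{\Phi}_k$ is positive definite, so that
$0<\theta_k\leq 1$. The first lemma gives the rate of the scheme.

\begin{lemma}
    \label{thm:coding}
    For every order of the transmitters and all parameters satisfying
    \eqref{eq:rho},
    \begin{equation*}
        C(\bm{H},P) \geq \sum_{k=1}^L\frac{1}{2}
        \log\biggl(\frac{\nu P\norm{\bm{g}_k}^2\theta_k}
        {\rho_1\cdots\rho_K}\biggr).
    \end{equation*}
\end{lemma}
We prove Lemma~\ref{thm:coding} in Section~\ref{sec:coding}. By
\eqref{eq:gram}, it implies \eqref{eq:subset} provided that
\begin{equation}
    \label{eq:gamma}
    \Gamma \defeq \nu^{-L}(\rho_1\cdots\rho_K)^L
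    \prod_{k=2}^L\frac{b_k^2}{\theta_k}
    \leq K^{KL}.
\end{equation}
The second lemma controls the factors $b_k^2/\theta_k$.

\begin{lemma}
    \label{thm:order}
    (a) For every $k\geq 2$ and every nonempty $\mc{A}$, we have
    $\det(\bm{\Phi}_k[\mc{A}])\geq b_k^2/k$.

    (b) Let $L=K$, $\nu\geq 1$, $\rho_m=\nu+K-\beta_m$, and
    $\rho_*\defeq\min_m\rho_m$. The transmitters can be ordered so that,
    for every $k\geq 2$,
    \begin{equation*}
        \frac{b_k^2}{\theta_k}
        \leq \max\biggl\{1,\frac{4(k-1)}{k\rho_*}\biggr\}.
    \end{equation*}
\end{lemma}
We prove Lemma~\ref{thm:order} in Section~\ref{sec:order}.

If $L<K$, choose $\nu=1$ and $\rho_m=K$ for all $m$. Then \eqref{eq:rho}
holds, part (a) gives $\theta_k\geq b_k^2$, and \eqref{eq:gamma}
follows.

Now let $L=K$. Since $\sum_m\beta_m=K$, the number
$\beta\defeq\max_m\beta_m$ is at least one. Choose
\begin{equation*}
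    \nu \defeq 1+\frac{\beta-1}{(K-1)^2},
    \qquad
    \rho_m \defeq \nu+K-\beta_m,
\end{equation*}
and order the transmitters as in part (b). We have $\rho_*=\nu+K-\beta$,
and the other $K-1$ numbers $\rho_m$ have average
$\nu+K-(K-\beta)/(K-1)=K\nu$. Hence
\begin{equation}
    \label{eq:avg}
    \rho_1\cdots\rho_K \leq \rho_*(K\nu)^{K-1}
    \qquad\text{and}\qquad
    \rho_*+K(K-2)\nu = K(K-1).
\end{equation}
Since $4(k-1)/k$ increases with $k$, there is an $\ell\in[K]$ such that
the maximum in part (b) exceeds one exactly for $k>\ell$. The product of
these maxima is $(\ell/K)(4/\rho_*)^{K-\ell}$, so that
\begin{equation*}
    \Gamma \leq K^{K^2-K-1}\,4^{K-\ell}\,\ell\,\rho_*^{\ell}\,\nu^{K(K-2)}.
\end{equation*}
Let $d\defeq\ell+K(K-2)$. The inequality of arithmetic and geometric
means and \eqref{eq:avg} give
$(\rho_*/\ell)^\ell\nu^{K(K-2)}\leq(K(K-1)/d)^d$. Therefore
\begin{equation}
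    \label{eq:J}
    \Gamma \leq K^{K^2-K-1}J(K,\ell),
    \qquad
    J(K,\ell) \defeq 4^{K-\ell}\ell^{\ell+1}
    \Bigl(1+\frac{K-\ell}{d}\Bigr)^d.
\end{equation}
We check in the Appendix that $J(K,\ell)\leq K^{K+1}$. This gives
\eqref{eq:gamma} and proves the theorem. \hfill\IEEEQED

\subsection{Proof of Lemma~\ref{thm:coding}}
\label{sec:coding}

Fix $P'\in(0,P)$ and $\varepsilon>0$. Let $\Lambda_1,\ldots,\Lambda_K$
be independent random lattices as in Lemma~\ref{thm:siegel}, with
covolumes $V_m\defeq(2\pi e2^{2\varepsilon}\rho_m)^{T/2}$. Let $\Lambda$
be the lattice of $K\times T$ matrices whose $m$th row lies in
$\Lambda_m$ for all $m$. Its covolume is $V\defeq V_1\cdots V_K$.

We begin with the codebooks. Let $p_k$ be the density of a $K\times T$
matrix with independent $\mc{N}(\bm{0},\bm{\Sigma}_k)$ columns, where
\begin{equation*}
    \bm{\Sigma}_k \defeq \bm{\Pi}_k+\nu P'\bm{g}_k\bm{g}_k^\T,
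    \qquad
    \det(\bm{\Sigma}_k) = \nu P'\norm{\bm{g}_k}^2.
\end{equation*}
Independently for each $k$, draw a matrix from $p_k$ and let $D_k$ be
its coset modulo $\Lambda$. Given $\Lambda$, this coset has density
$\bar{p}_k(D)\defeq\sum_{\bm{Q}\in D}p_k(\bm{Q})$ on a torus of volume
$V$. Hence
\begin{equation}
    \label{eq:coset}
    \bar{p}_k(D_k) \geq 2^{-\varepsilon T}/V
\end{equation}
with probability at least $1-2^{-\varepsilon T}$. Draw $W_k$ codewords
independently from the distribution $p_k(\cdot)/\bar{p}_k(D_k)$ on
$D_k$, and let $\bm{Q}_k$ be the codeword of the message $w_k$.
Averaged over this construction, $\bm{Q}_k$ has density $p_k$, and
$\Lambda,\bm{Q}_1,\ldots,\bm{Q}_L$ are independent.

Transmitter $k$ sends
$\bm{x}_k\defeq\bm{v}_k^\T\bm{Q}_k/(\sqrt{\nu}\norm{\bm{g}_k})$, so that
\begin{equation*}
    \bm{Q}_k = \sqrt{\nu}\bm{g}_k\bm{x}_k+\bm{\Pi}_k\bm{Q}_k.
\end{equation*}
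The entries of $\bm{x}_k$ are independent $\mc{N}(0,P')$. If the power
constraint is violated, the transmitter sends zero and we count an
error. This has vanishing probability as $T\to\infty$.

Consider relay $m$, and let $\bm{u}_m$ be the $m$th row of
$\sum_k\bm{Q}_k$. It lies in a known coset of $\Lambda_m$. The
difference $\sqrt{\nu}\bm{y}_m-\bm{u}_m$ is white noise of variance
$\nu+\sum_k(1-v_{m,k}^2)\leq\rho_m$, independent of $\Lambda$. The relay
looks for a unique point of the coset within distance
$(2^\varepsilon\rho_mT)^{1/2}$ of $\sqrt{\nu}\bm{y}_m$. The point
$\bm{u}_m$ qualifies with probability tending to one. By
Lemma~\ref{thm:siegel}, the expected number of other such points is at
most $(2\pi e2^\varepsilon\rho_m)^{T/2}/V_m=2^{-\varepsilon T/2}$. All
relays therefore decode correctly with probability tending to one.

We next recover the messages from $(\bm{u}_m)_m$, in the order
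$k=L,L-1,\ldots,1$. If the previous steps were correct, then
$\sum_{j\leq k}\bm{Q}_j$ is known at step $k$. For $k\geq 2$, the
inverter computes $\bm{o}_k^\T\bm{Q}_k+\bm{n}_k$, where
$\bm{n}_k\defeq\bm{o}_k^\T\sum_{j<k}\bm{Q}_j$. Since $\bm{o}_k$ is
orthogonal to $\bm{g}_j$ for $j<k$, the vector $\bm{n}_k$ is white noise
of variance $k-1$. For a candidate $\bm{Q}$, the inverter can evaluate
\begin{equation*}
    \bm{\Xi}(\bm{Q}) \defeq \bm{\Pi}_k\bm{Q}
    +\frac{\bm{v}_k\bigl(\bm{o}_k^\T\bm{Q}
    -(\bm{o}_k^\T\bm{Q}_k+\bm{n}_k)\bigr)}{\sqrt{k-1}}.
\end{equation*}
The matrix $\bm{\Xi}(\bm{Q}_k)$ is white noise of variance one.
Moreover,
\begin{equation*}
    \bm{\Xi}(\bm{Q}_k+\bm{E}) = \bm{\Xi}(\bm{Q}_k)+\bm{B}\bm{E},
    \qquad
    \bm{B} \defeq \bm{\Pi}_k+\frac{\bm{v}_k\bm{o}_k^\T}{\sqrt{k-1}},
    \qquad
    \bm{B}^\T\bm{B} = \bm{\Phi}_k.
\end{equation*}
Let $\bm{P}_{\mc{A}}$ be the orthogonal projection onto the column space
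of $\bm{B}_{\mc{A}}$. The candidate $\bm{Q}$ is \emph{accepted} if
\begin{equation}
    \label{eq:typ}
    p_k(\bm{Q}) \leq 2^{\varepsilon T}\det(2\pi e\bm{\Sigma}_k)^{-T/2}
\end{equation}
and
\begin{equation}
    \label{eq:test}
    \norm{\bm{P}_{\mc{A}}\bm{\Xi}(\bm{Q})}^2
    \leq 2^\varepsilon\abs{\mc{A}}T
    \quad\text{for all $\mc{A}\subset[K]$.}
\end{equation}
For $k=1$, we replace \eqref{eq:test} by the condition
$\bm{Q}=\bm{Q}_1$. The inverter outputs the message whose codeword is
accepted, if there is exactly one. By the law of large numbers,
$\bm{Q}_k$ is accepted with probability tending to one.

Let $n_k$ be the number of accepted points in $D_k=\bm{Q}_k+\Lambda$.
For $k\geq 2$, sort the points $\bm{Q}_k+\bm{E}$ by the set $\mc{A}$ of
nonzero rows of $\bm{E}\in\Lambda$. Condition \eqref{eq:test} for this
$\mc{A}$ confines these rows to an ellipsoid that is independent of
$\Lambda$ and has volume at most
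\begin{equation*}
    (2\pi e2^\varepsilon)^{\abs{\mc{A}}T/2}\det(\bm{\Phi}_k[\mc{A}])^{-T/2}.
\end{equation*}
Applying Lemma~\ref{thm:siegel} to one row at a time, the expected
number of such $\bm{E}$ is at most this volume divided by
$\prod_{m\in\mc{A}}V_m$. Hence
\begin{equation*}
    \E(n_k) \leq \sum_{\mc{A}\subset[K]}
    \Bigl(\det(\bm{\Phi}_k[\mc{A}])\prod_{m\in\mc{A}}\rho_m\Bigr)^{-T/2}
    \leq 2^K\theta_k^{-T/2}.
\end{equation*}
The final bound also holds for $k=1$, since $n_1\leq 1$.

Given $\Lambda$ and the transmitted codewords, each of the other $W_k-1$
codewords of transmitter $k$ has distribution
$p_k(\cdot)/\bar{p}_k(D_k)$. By \eqref{eq:typ}, the probability that
\eqref{eq:coset} holds and one of them is accepted is at most
\begin{equation*}
    (W_k-1)\E(n_k)\,2^{2\varepsilon T}V\det(2\pi e\bm{\Sigma}_k)^{-T/2}
    \leq (W_k-1)2^K2^{-T(R_k-(K+2)\varepsilon)},
\end{equation*}
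where
\begin{equation*}
    R_k \defeq \frac{1}{2}
    \log\biggl(\frac{\nu P'\norm{\bm{g}_k}^2\theta_k}
    {\rho_1\cdots\rho_K}\biggr).
\end{equation*}
This probability vanishes for
$W_k\defeq\lceil 2^{T(R_k-(K+3)\varepsilon)}\rceil$.

Thus, for any $\eta>0$ and large $T$, we can fix lattices and codebooks
for which, with probability at least $1-\eta$, all relays and the
inverter are correct. Define $a_m(w_1,\ldots,w_K)\defeq\bm{u}_m$ for the
message tuples that the inverter recovers correctly from
$(\bm{u}_m)_m$. For every other tuple, let $a_m$ be a new symbol used
only for that tuple. These functions are deterministic and jointly
injective, and the probability of error is at most $\eta$. Letting
$\varepsilon\to 0$ and $P'\to P$ proves the lemma. \hfill\IEEEQED

\subsection{Proof of Lemma~\ref{thm:order}}
\label{sec:order}

For part (a), write $\bm{v}_{\mc{A}}$ and $\bm{o}_{\mc{A}}$ for the
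restrictions of $\bm{v}_k$ and $\bm{o}_k$ to $\mc{A}$. Since
$\bm{\Phi}_k[\mc{A}]$ differs from the identity by a matrix of rank at
most two,
\begin{align*}
    \det(\bm{\Phi}_k[\mc{A}])
    & = \bigl(1-\norm{\bm{v}_{\mc{A}}}^2\bigr)
    \Bigl(1+\frac{\norm{\bm{o}_{\mc{A}}}^2}{k-1}\Bigr)
    +\frac{(\bm{o}_{\mc{A}}^\T\bm{v}_{\mc{A}})^2}{k-1} \\
    & \geq \norm{\bm{v}_{\mc{A}^c}}^2
    +\frac{(\bm{o}_{\mc{A}}^\T\bm{v}_{\mc{A}})^2}{k-1}
    \geq \frac{\bigl(\norm{\bm{v}_{\mc{A}^c}}
    +\abs{\bm{o}_{\mc{A}}^\T\bm{v}_{\mc{A}}}\bigr)^2}{k}
    \geq \frac{b_k^2}{k},
\end{align*}
where the last two steps use the Cauchy--Schwarz inequality.

For part (b), we fill the positions in the order $K,K-1,\ldots,1$. The
numbers $\rho_m$ do not depend on the order. Suppose that $k\geq 2$
columns remain, and call row $m$ \emph{critical} if $\rho_m<k$. A
critical row has $\beta_m>K+1-k$. Since $k(K+1-k)\geq K=\sum_m\beta_m$,
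there are fewer than $k$ critical rows. For each critical row $m$, mark
one remaining column $j$ that maximizes $v_{m,j}^2$. Place an unmarked
column in position $k$. This choice determines $\bm{o}_k$, $b_k$, and
$\theta_k$.

We bound the term of each set $\mc{A}$ in the definition of $\theta_k$.
The term of the empty set is $1\geq b_k^2$. For distinct rows $m,m'$ we
have $\rho_m,\rho_{m'}\geq 1$ and $\rho_m+\rho_{m'}\geq K+2$, so that
$\rho_m\rho_{m'}\geq K+1$. Thus $\prod_{m\in\mc{A}}\rho_m\geq k$ if
$\abs{\mc{A}}\geq 2$, and also if $\mc{A}$ is a single row that is not
critical. In these cases the term is at least $b_k^2$ by part (a).

Finally, let $\mc{A}=\{m\}$ with $m$ critical. Set
$p\defeq(1-v_{m,k}^2)^{1/2}$, and let $q$ be the absolute value of the
$m$th entry of $\bm{o}_k$. The column $j$ marked for $m$ is placed
before position $k$, so $\bm{o}_k$ and $\bm{v}_j$ are orthonormal.
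Bessel's inequality gives $q^2\leq 1-v_{m,j}^2\leq p^2$. Since
$0<b_k\leq p+q$,
\begin{equation*}
    \frac{b_k^2}{\det(\bm{\Phi}_k[\{m\}])}
    \leq \frac{(p+q)^2}{p^2+q^2/(k-1)}
    \leq \frac{4(k-1)}{k},
\end{equation*}
because the middle expression is increasing in $q$ on $[0,p]$. The term
of $\{m\}$ is hence at least $b_k^2k\rho_*/(4(k-1))$, which completes
the proof. \hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:conv}}
\label{sec:conv}

The lower bound is \eqref{eq:rstar}, so we only need to prove the upper
bound. Throughout this section, the constants implied by $O(\cdot)$
depend only on $K$.

\subsection{Outline of the Converse}

For a signal $\bm{s}$ and white noise $\bm{z}$, the entropy
$\sh(\bm{s}+\sqrt{\kappa}\bm{z})$ is nondecreasing in $\kappa$. It is
nearly constant over a range of $\kappa$ if $\bm{s}$ fills space evenly
at these scales, and it increases if the codebook has holes. We show
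that a relay has two ways to pay for removing its noise. Either the
other transmitters leave holes near its noise level, or the decoded
function is coarse and leaves much of the received signal unresolved.
The two costs add up to at least $\frac{K}{2}\log(K)$ bits, as in
Example~\ref{eg:constant}. For a separated matrix, different relays need
holes at different scales of each input, so that the costs of the $K$
relays add up as well.

\subsection{Detailed Proof of the Converse}

The following lemma is the statement for one relay. It will be used with
$n=K-1$.

\begin{lemma}
    \label{thm:relay}
    Let $n\geq 1$, $0<\gamma\leq 1/(2n)$, $\sigma^2\defeq\gamma^{-n}$,
    and $\bar{R}>0$. There is an $\eta_0=\eta_0(n,\gamma,\bar{R})>0$
    such that the following holds for every $T$.

    Let $\bm{w}=(w_0,\ldots,w_n)$ have independent components and take
    at most $2^{T\bar{R}}$ values. Let $\bm{s}_k\in\R^T$ be a function
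    of $w_k$, and set
    \begin{equation*}
        \bm{y} \defeq \bm{s}_0+\cdots+\bm{s}_n+\bm{z},
        \qquad
        \hat{\bm{s}}_k \defeq \bm{s}_k+\sigma\hat{\bm{z}}_k,
        \qquad
        \Delta_k \defeq \sh(\bm{s}_k+\sigma\bm{z})
        -\sh(\bm{s}_k+\sqrt{\gamma}\bm{z}),
    \end{equation*}
    where $\bm{z},\hat{\bm{z}}_1,\ldots,\hat{\bm{z}}_n$ are independent
    white noises of variance one. If a function $u=a(\bm{w})$ can be
    decoded from $\bm{y}$ with probability of error at most $\eta_0$,
    then
    \begin{equation*}
        \sum_{k=1}^n\Delta_k
        +\sh(\bm{y}\mid u,w_0,\hat{\bm{s}}_1,\ldots,\hat{\bm{s}}_n)
        -\sh(\bm{z})
        \geq \frac{T(n+1)}{2}\log(n+1)-O(\sqrt{\gamma})T,
    \end{equation*}
    where the implied constant depends only on $n$.
\end{lemma}
We prove Lemma~\ref{thm:relay} in Section~\ref{sec:relay}.

Set $\gamma\defeq M^{-1/(K+1)}\leq 1/(2K)$ and
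$\sigma^2\defeq\gamma^{-(K-1)}$. Consider a code of rate $R$ and
probability of error $\eta\leq 1/2$. By \eqref{eq:upper},
$R\leq\bar{R}\defeq 2\bar{C}(\bm{H},P)+2$. Take $\eta$ so small that
Lemma~\ref{thm:relay} applies and that
$\sH_2(\eta)+\eta\bar{R}\leq\gamma$. Fano's inequality then gives
$\sH(u_m\mid\bm{y}_m)\leq\gamma T$ for all $m$.

Let $\hat{\bm{x}}_k$ be $\bm{x}_k$ plus independent white noise of
variance $\kappa_k\defeq\gamma^{-K}/h_{k,k}^2$, and write
$\hat{\bm{X}}\defeq(\hat{\bm{x}}_k)_k$. The messages are independent and
are determined by $(u_m)_m$. Hence
\begin{equation}
    \label{eq:split}
    TR \leq \sum_{k=1}^K\sI(w_k;\hat{\bm{x}}_k)
    +\sum_{m=1}^K\sH(u_m\mid\hat{\bm{X}}).
\end{equation}

We start with the first sum. Let
$F_k(\kappa)\defeq\sh(\bm{x}_k+\sqrt{\kappa}\bm{z})$ with $\bm{z}$ white
noise of variance one. For $m\neq k$, define
\begin{equation*}
    \Delta_{m,k} \defeq F_k(\sigma^2/h_{m,k}^2)-F_k(\gamma/h_{m,k}^2).
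\end{equation*}
The endpoints of the interval $[\gamma/h_{m,k}^2,\sigma^2/h_{m,k}^2]$
have ratio $\gamma^{-K}<M$. For fixed $k$, these $K-1$ intervals are
therefore disjoint. They lie in $[\kappa_k,\gamma P]$, because
$h_{k,k}^2\geq Mh_{m,k}^2$ and $Ph_{m,k}^2\geq M$. Since $F_k$ is
nondecreasing and
$F_k(\gamma P)\leq\frac{T}{2}\log(2\pi e(1+\gamma)P)$,
\begin{equation}
    \label{eq:tx}
    \sI(w_k;\hat{\bm{x}}_k)
    = F_k(\kappa_k)-\frac{T}{2}\log(2\pi e\kappa_k)
    \leq \frac{T}{2}\log\bigl(\gamma^KPh_{k,k}^2\bigr)
    -\sum_{m\neq k}\Delta_{m,k}+O(\gamma)T.
\end{equation}

We continue with the second sum. Fix $m$. For $k\neq m$ we have
$h_{m,k}^2\kappa_k\leq\gamma\leq\sigma^2$. By adding further independent
noise to $h_{m,k}\hat{\bm{x}}_k$, we can therefore produce a vector
$\hat{\bm{s}}_k$ equal to $h_{m,k}\bm{x}_k$ plus white noise of variance
$\sigma^2$. With
$\omega\defeq(\hat{\bm{x}}_m,(\hat{\bm{s}}_k)_{k\neq m})$, data
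processing gives
\begin{equation*}
    \sH(u_m\mid\hat{\bm{X}})
    \leq \sH(u_m\mid\omega)
    \leq \sh(\bm{y}_m\mid\omega)-\sh(\bm{y}_m\mid u_m,\omega)+\gamma T.
\end{equation*}
The vector $\bm{y}_m-h_{m,m}\hat{\bm{x}}_m-\sum_{k\neq m}\hat{\bm{s}}_k$
is white noise of variance
$1+\gamma^{-K}+(K-1)\sigma^2\leq(1+K\gamma)\gamma^{-K}$. Thus
\begin{equation*}
    \sh(\bm{y}_m\mid\omega)
    \leq \sh(\bm{z})+\frac{T}{2}\log(\gamma^{-K})+O(\gamma)T.
\end{equation*}
Given $w_m$, the vector $\hat{\bm{x}}_m$ is independent of
$(\bm{y}_m,u_m,(\hat{\bm{s}}_k)_{k\neq m})$. We apply
Lemma~\ref{thm:relay} with $w_m$ in the role of $w_0$ and with the
signals $h_{m,k}\bm{x}_k$. This yields
\begin{align*}
    \sh(\bm{y}_m\mid u_m,\omega)
    & \geq \sh\bigl(\bm{y}_m\mid u_m,w_m,(\hat{\bm{s}}_k)_{k\neq m}\bigr) \\
    & \geq \sh(\bm{z})+\frac{TK}{2}\log(K)
    -\sum_{k\neq m}\Delta_{m,k}-O(\sqrt{\gamma})T.
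\end{align*}
The last three displays show that
\begin{equation}
    \label{eq:rx}
    \sH(u_m\mid\hat{\bm{X}})
    \leq \frac{T}{2}\log(\gamma^{-K})+\sum_{k\neq m}\Delta_{m,k}
    -\frac{TK}{2}\log(K)+O(\sqrt{\gamma})T.
\end{equation}

When \eqref{eq:tx} and \eqref{eq:rx} are substituted into
\eqref{eq:split}, the terms $\Delta_{m,k}$ and $\log(\gamma^K)$ cancel.
We are left with
\begin{equation*}
    R \leq \frac{1}{2}\sum_{k=1}^K\log\bigl(Ph_{k,k}^2\bigr)
    -\frac{K^2}{2}\log(K)+O(\sqrt{\gamma}).
\end{equation*}
In the permutation expansion of $\det(\bm{H})$, every term other than
$\prod_kh_{k,k}$ has at least two off-diagonal factors. Hence
$\det(\bm{H})/\prod_kh_{k,k}$ is within $K!/M\leq 1/2$ of one. So
$\bm{H}$ is invertible and
$R\leq R^\star(\bm{H},P)+O(\sqrt{\gamma})$. Since
$\sqrt{\gamma}=M^{-1/(2K+2)}$, this proves the theorem. \hfill\IEEEQED

\subsection{Proof of Lemma~\ref{thm:relay}}
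\label{sec:relay}

The function $u$ has no algebraic structure that we could use. Instead,
we add the signals $\bm{s}_1,\ldots,\bm{s}_n$ one at a time, in random
order, and after each step we reveal what the messages so far contribute
to $u$. The revealed information is almost decodable from the partial
sum, and it leaves the signals almost independent. The entropy power
inequality can then be applied at every step.

We begin by defining the revealed information. Let $\pi$ be a uniformly
random permutation of $[n]$. Write $w_{(j)}\defeq w_{\pi(j)}$ and
$\bm{s}_{(j)}\defeq\bm{s}_{\pi(j)}$, and let $\bm{w}_{-(j)}$ be $\bm{w}$
without $w_{(j)}$. Split $\bm{z}=\bm{z}_0+\cdots+\bm{z}_n$ into
independent white noises of variances $1-n\gamma,\gamma,\ldots,\gamma$.
Set
\begin{equation*}
    \bm{r}_j \defeq \bm{s}_{(j)}+\bm{z}_j,
    \qquad
    \bm{t}_j \defeq \bm{z}_0+\bm{r}_1+\cdots+\bm{r}_j,
\end{equation*}
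so that $\bm{t}_0=\bm{z}_0$ and $\bm{y}=\bm{t}_n+\bm{s}_0$.

Let $N\defeq\lceil\bar{R}/\gamma\rceil$ and $N_j\defeq N^{n+1-j}$. For
each $j\in[n]$, draw $N_j$ independent copies of $\bm{w}$, which we call
\emph{samples}. In each of them, replace the components
$\pi(1),\ldots,\pi(j)$ by the true messages and evaluate $a$. Let $c_j$
be the list of the $N_j$ results. With further independent white noises
$\bm{z}'_j$ of variance one, set
\begin{equation*}
    \bm{d}_j \defeq \bm{s}_{(j)}+\gamma^{-j/2}\bm{z}'_j,
    \qquad
    \mu_j \defeq (c_j,\bm{d}_j),
    \qquad
    \tau_j \defeq (\mu_1,\ldots,\mu_j),
\end{equation*}
with $\tau_0$ empty. From now on, \emph{all information quantities are
conditioned on $\pi$ and on all the samples}, except in expressions
involving $\Delta_k$ or $\hat{\bm{s}}_k$. The noises
$\bm{z}_0,\ldots,\bm{z}_n$ are independent of $(\bm{w},\tau_n)$. All
conditional distributions below are therefore finite mixtures of
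nondegenerate Gaussians with bounded means, and their entropies are
finite.

We claim that, for $\eta_0$ small enough and all $j\in[n]$,
\begin{align}
    \sH(u\mid c_n,w_0) & \leq \gamma T, \label{eq:p0} \\
    \sI(\mu_j;\bm{w}\mid w_{(j)},\tau_{j-1}) & \leq \gamma T, \label{eq:p1} \\
    \sI(\mu_j;\bm{w}\mid\bm{t}_j,\tau_{j-1}) & \leq 3\gamma T. \label{eq:p2}
\end{align}

The first two bounds follow from the pinning argument of
\cite{montanari08,raghavendra12}. Extend the list $c_j$ by one entry,
computed from an additional sample. By exchangeability, the entropy of
an entry given the previous entries and the samples is nonincreasing
along the list. These entropies sum to at most $\sH(\bm{w})\leq
T\bar{R}$. Hence the additional entry has entropy at most $T\bar{R}/N_j$
given $c_j$ and the samples. For $j=n$, the message $w_0$ can serve as
the additional sample, which gives \eqref{eq:p0}. For $j<n$, each entry
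of $c_{j+1}$ is such an additional entry, with $w_{(j+1)}$ forming part
of the sample. Thus
\begin{equation*}
    \sH(c_{j+1}\mid c_j,w_{(j+1)})
    \leq N_{j+1}T\bar{R}/N_j \leq \gamma T.
\end{equation*}
Moreover, $c_1$ is determined by $w_{(1)}$, and $\bm{d}_j$ is
independent of $(\bm{w},\tau_{j-1})$ given $w_{(j)}$. This proves
\eqref{eq:p1}.

For \eqref{eq:p2}, add to $\bm{t}_j$ the remaining signals of one sample
and fresh white noise of variance $(n-j)\gamma$. The result, together
with the corresponding entry of $c_j$, is distributed as $(\bm{y},u)$.
By Fano's inequality,
\begin{equation*}
    \sH(c_j\mid\bm{t}_j)
    \leq N_j\bigl(\sH_2(\eta_0)+\eta_0T\bar{R}\bigr) \leq \gamma T
\end{equation*}
for a suitable $\eta_0=\eta_0(n,\gamma,\bar{R})$. Further,
$\bm{d}_1+\cdots+\bm{d}_j-\bm{t}_j$ is white noise of variance at most
$\sum_{i=0}^j\gamma^{-i}\leq(1+2\gamma)\gamma^{-j}$. Therefore
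\begin{equation*}
    \sI(\bm{d}_j;\bm{w}\mid\bm{t}_j,\tau_{j-1})
    = \sh(\bm{d}_j\mid\bm{t}_j,\tau_{j-1})-\sh(\gamma^{-j/2}\bm{z}'_j)
    \leq \frac{T}{2}\log(1+2\gamma) \leq 2\gamma T,
\end{equation*}
and \eqref{eq:p2} follows.

We draw three consequences. Let
$\iota_j\defeq\sI(\mu_j;\bm{t}_j\mid\tau_{j-1})$, and let $\bm{f}$ be a
sum of some of the vectors $\bm{z}_0,\bm{r}_1,\ldots,\bm{r}_n$. By data
processing and \eqref{eq:p2},
$\sI(\mu_j;\bm{f}\mid\tau_{j-1})\leq\sI(\mu_j;\bm{w}\mid\tau_{j-1})
\leq\iota_j+3\gamma T$. In other words,
\begin{equation}
    \label{eq:q1}
    \sh(\bm{f}\mid\tau_j) \geq \sh(\bm{f}\mid\tau_{j-1})-\iota_j-3\gamma T.
\end{equation}
Next, $w_{(j)}$ is independent of $(\bm{w}_{-(j)},\tau_{j-1})$, so that
\eqref{eq:p1} implies
\begin{equation}
    \label{eq:rect}
    \sI(w_{(j)},\mu_j;\bm{w}_{-(j)}\mid\tau_{j-1}) \leq \gamma T.
\end{equation}
In particular,
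\begin{equation}
    \label{eq:q2}
    \sh(\bm{f}\mid\tau_j) \geq \sh(\bm{f}\mid\tau_{j-1})-\gamma T
    \quad\text{if $\bm{r}_j$ does not occur in $\bm{f}$.}
\end{equation}
Finally, for $j\geq 2$,
\begin{align}
    \sI(\bm{r}_{j-1};\bm{t}_{j-2}+\bm{r}_j\mid\tau_j)
    & \leq \sI(w_{(j-1)};\bm{w}_{-(j-1)}\mid\tau_j) \nonumber\\
    & \leq \sI(w_{(j-1)};\bm{w}_{-(j-1)}\mid\tau_{j-1})
    +\sI(w_{(j-1)};\mu_j\mid\bm{w}_{-(j-1)},\tau_{j-1}) \nonumber\\
    & \leq 2\gamma T. \label{eq:q3}
\end{align}
Here the first term is bounded by \eqref{eq:rect} for $j-1$. The second
is bounded by \eqref{eq:p1} and the chain rule, since $\bm{w}_{-(j-1)}$
contains $w_{(j)}$.

We now come to the main step. Since $\pi$ is uniform, the entropy
$\sh(\bm{r}_j)=\sh(\bm{r}_j\mid\tau_{j-1})$ has the same value $\sh_*$
for all $j$. Define
\begin{equation*}
    \alpha_j \defeq \sh(\bm{t}_j\mid\tau_j),
    \qquad
    G_j \defeq \sh(\bm{t}_j\mid\tau_{j-1})-\sh_*,
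\end{equation*}
so that $\iota_j=G_j+\sh_*-\alpha_j$. By \eqref{eq:q1},
\begin{equation}
    \label{eq:e1}
    \sh(\bm{r}_j\mid\tau_j) \geq \alpha_j-G_j-3\gamma T.
\end{equation}
Let $j\geq 2$. Combining \eqref{eq:e1} for $j-1$ with \eqref{eq:q2}
gives
\begin{equation}
    \label{eq:e2}
    \sh(\bm{r}_{j-1}\mid\tau_j) \geq \alpha_{j-1}-G_{j-1}-4\gamma T.
\end{equation}
Interchanging $\pi(j-1)$ and $\pi(j)$ preserves the distribution of
$\pi$ and does not affect $(\bm{t}_{j-2},\tau_{j-2})$. Hence
$\sh(\bm{t}_{j-2}+\bm{r}_j\mid\tau_{j-2})=G_{j-1}+\sh_*$. Applying
\eqref{eq:q2} for $j-1$ and then \eqref{eq:q1} for $j$ yields
\begin{equation}
    \label{eq:e3}
    \sh(\bm{t}_{j-2}+\bm{r}_j\mid\tau_j)
    \geq \alpha_j+G_{j-1}-G_j-4\gamma T.
\end{equation}
Use Lemma~\ref{thm:epi} with $\bm{a}=\bm{t}_{j-2}+\bm{r}_j$,
$\bm{b}=\bm{r}_{j-1}$, $\tau=\tau_j$, $\lambda=j/(j+1)$, and
$\delta=\sqrt{\gamma}$. By \eqref{eq:q3}, \eqref{eq:e2}, and
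\eqref{eq:e3},
\begin{equation*}
    (j+1)\alpha_j \geq j(\alpha_j+G_{j-1}-G_j)+(\alpha_{j-1}-G_{j-1})
    +\frac{T(j+1)}{2}\sH_2\Bigl(\frac{j}{j+1}\Bigr)-O(\sqrt{\gamma})T.
\end{equation*}
This can be rewritten as
\begin{equation}
    \label{eq:step}
    \alpha_j+jG_j \geq \alpha_{j-1}+(j-1)G_{j-1}
    +\frac{T}{2}\bigl((j+1)\log(j+1)-j\log(j)\bigr)-O(\sqrt{\gamma})T.
\end{equation}
Inequality \eqref{eq:step} also holds for $j=1$, with $G_0\defeq 0$. To
see this, apply Lemma~\ref{thm:epi} with $\lambda=1/2$ to $\bm{z}_0$ and
$\bm{r}_1$, which are independent given $\tau_1$, and use \eqref{eq:e1}.
Summing \eqref{eq:step} over $j\in[n]$, we obtain
\begin{equation}
    \label{eq:sum}
    nG_n+\alpha_n-\alpha_0
    \geq \frac{T(n+1)}{2}\log(n+1)-O(\sqrt{\gamma})T.
\end{equation}

It remains to bound the three terms on the left. The vector
$\bm{t}_n-\bm{d}_1-\cdots-\bm{d}_{n-1}$ equals $\bm{s}_{(n)}$ plus
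independent white noise of variance
$\sum_{i=0}^{n-1}\gamma^{-i}\leq\sigma^2$. Thus
$\sh(\bm{t}_n\mid\tau_{n-1})\leq\sh(\bm{s}_{(n)}+\sigma\bm{z})$, and
averaging over $\pi(n)$ gives
\begin{equation*}
    nG_n \leq \sum_{k=1}^n\Delta_k.
\end{equation*}
Next, $w_0$ is independent of $(\bm{t}_n,\tau_n)$, and
$\hat{\bm{s}}_{\pi(j)}$ can be generated by adding independent noise to
$\bm{d}_j$. Together with \eqref{eq:p0}, this shows that
\begin{equation*}
    \alpha_n = \sh(\bm{y}\mid\tau_n,w_0)
    \leq \sh(\bm{y}\mid\tau_n,w_0,u)+\gamma T
    \leq \sh(\bm{y}\mid u,w_0,\hat{\bm{s}}_1,\ldots,\hat{\bm{s}}_n)
    +\gamma T.
\end{equation*}
Finally,
$\alpha_0=\sh(\bm{z})+\frac{T}{2}\log(1-n\gamma)
\geq\sh(\bm{z})-O(\gamma)T$. Substituting these three bounds into
\eqref{eq:sum} proves the lemma. \hfill\IEEEQED

\subsection{Proof of Corollary~\ref{thm:cor}}
\label{sec:cor}

For invertible $\bm{H}$, the difference $\bar{C}-R^\star$ is at least
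$\frac{K^2}{2}\log(K)$ and tends to this value as $P\to\infty$. Both
lower bounds thus follow from Theorem~\ref{thm:conv} by letting
$M\to\infty$. The upper bound on the limit follows from \eqref{eq:rstar}
if $\bm{H}$ is invertible. If $\bm{H}$ is singular, the term
$\mc{S}=[K]$ in \eqref{eq:minors} vanishes, so that
$2^{2(\bar{C}-C)}\leq 2^KK^{K(K-1)}\leq K^{K^2}$ for every $P$. The
remaining upper bound is \eqref{eq:gap}. \hfill\IEEEQED

\section{Conclusion}
\label{sec:conclusion}

We have shown that the computation capacity of a network with $K$
transmitters and $K$ relays is within a constant of the MIMO bound, for
all channel gains and at every SNR. Diophantine properties of the gains
can therefore change this capacity by only a bounded amount. Removing
the noise separately at each relay does have a price, which in the worst
case at high SNR is exactly $\frac{K^2}{2}\log(K)$ bits. The gap of an
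individual matrix with gains of comparable magnitude remains to be
determined, as does the last fraction of a bit in the worst case at
finite SNR.

\appendix[An Elementary Inequality in the Proof of Theorem~\ref{thm:ach}]

We show that the quantity in \eqref{eq:J} satisfies
$J(K,\ell)\leq K^{K+1}$ for $K\geq 2$ and $\ell\in[K]$. For $\ell=K$
there is equality. For $K\leq 4$, the remaining cases are
\begin{gather*}
    J(2,1) = 8 = 2^3, \qquad
    J(3,1) = 81 = 3^4, \qquad
    J(3,2) = 32(6/5)^5 < 80, \\
    J(4,1) = 64(4/3)^9 < 853, \qquad
    J(4,2) = 128(6/5)^{10} < 793, \qquad
    J(4,3) = 324(12/11)^{11} < 844,
\end{gather*}
and $4^5=1024$.

For $K\geq 5$, we use $J(K,\ell)\leq(4e)^{K-\ell}\ell^{\ell+1}$. The
natural logarithm of this bound has second derivative
$1/\ell-1/\ell^2\geq 0$ in $\ell$, so it suffices to check the two
endpoints. At $\ell=K$ the bound equals $K^{K+1}$. At $\ell=1$ we need
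$(4e)^{K-1}\leq K^{K+1}$. This holds for $K=5$, since
$(4e)^4<14000<5^6$. It follows for larger $K$ by induction, because
$(K+1)^{K+2}/K^{K+1}\geq(K+1)e>4e$.

\end{document}
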